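\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\CA}{\mathcal A}
\newcommand{\CE}{\mathcal E}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\mC}{\mathbb C}
\newcommand{\mP}{\mathbb P}
\newcommand{\om}{\overline{\omega}}
\newcommand{\inv}[1]{[\tfrac{1}{#1}]}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{On the order of the determinant bundle of an abelian scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\CL$ be a symmetric, rigidified and relatively ample line bundle on an
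abelian scheme $\pi:\CA\to S$, whose base is quasi-projective over a noetherian
ring, and let $d=\rk\pi_*\CL$. Maillot and R\"ossler proved that
$\det(\pi_*\CL)^{\otimes2}\otimes(\pi_*\omega_\CA)^{\otimes d}$ is killed by $12$
in $\Pic(S)$, and that this bound is attained in every positive relative
dimension. We give a short proof of both statements. It uses neither the isogeny
formula of Polishchuk, nor the earlier bound of Chai and Faltings, nor any moduli
space.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a quasi-projective scheme over a noetherian ring and let
$\pi:\CA\to S$ be an abelian scheme, with zero-section $\epsilon$ and relative
canonical bundle $\omega_\CA$. Fix a relatively ample line bundle $\CL$ on $\CA$
which is symmetric ($[-1]^*\CL\simeq\CL$) and rigidified
($\epsilon^*\CL\simeq\CO_S$). Write $d$ for the rank of the vector bundle
$\pi_*\CL$ and put
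$$
\Delta(\CL):=\det(\pi_*\CL)^{\otimes 2}\otimes(\pi_*\omega_\CA)^{\otimes d}.
$$
Chai and Faltings showed that $\Delta(\CL)^{\otimes 4d^3}$ is trivial (see
\cite[I, Th.~5.1]{FC}). The best uniform exponent was found by Maillot and
R\"ossler in \cite{MR}, and our purpose is to give a simpler proof of their
result.

\begin{theor}[Maillot--R\"ossler]\label{main}\leavevmode
\begin{itemize}
\item[\rm (a)] The line bundle $\Delta(\CL)^{\otimes 12}$ is trivial.
\item[\rm (b)] Given $g\geq1$, one can choose $S$, $\CA$ and $\CL$ so that $\CA$
has relative dimension $g$ and $\Delta(\CL)$ has order exactly $12$ in $\Pic(S)$.
\end{itemize}
\end{theor}

The bound of Chai and Faltings is an ingredient of \cite{MR}. Here it comes out
as a by-product.

\begin{cor}\label{cor}
The line bundle $\Delta(\CL)^{\otimes 4d}$ is trivial. If $3\nmid d$, so is
$\Delta(\CL)^{\otimes 4}$.
\end{cor}

That $\Delta(\CL)$ has finite order is a case of the \emph{formule cl\'e} of
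Moret-Bailly. Proofs by the Grothendieck--Riemann--Roch theorem are due to
Moret-Bailly and Szpiro (see \cite[App.~2]{MB}) and to Chai (see
\cite[V, Th.~3.1]{Chai}). Kouvidakis \cite{Kou} obtained the exponent $12$ for
complex families, using theta functions. Over general bases, Polishchuk
\cite{Pol} obtained an exponent depending only on the relative dimension. After
\cite{MR}, Tang \cite{Tang} showed that the trivialisation in (a) can be made
compatible with base change, and removed the quasi-projectivity assumption.

The proof of (a) in \cite{MR} rests on three theorems. The first is the
Adams--Riemann--Roch theorem for smooth projective morphisms. The second is
Polishchuk's isogeny formula \cite[Th.~1.1]{Pol}, whose proof involves the
relative Fourier--Mukai transform, duality for finite flat group schemes and
norms of cubical line bundles. These two give the exponent $24$. The last factor
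$2$ is removed by separate arguments for even and odd $d$, and the odd case
requires the third theorem, that of Chai and Faltings. The proof of (b) in
\cite{MR} uses Mumford's moduli scheme of linearly rigidified abelian schemes,
the action of ${\rm PGL}_6$ on it, elliptic curves with complex multiplication,
and part (a).

We keep the idea of Maillot and R\"ossler of applying the Adams--Riemann--Roch
theorem, and we need none of the other ingredients just listed. Once the degree
of an isogeny is inverted, a cancellation in $K_0$ shows that its effect on
determinant bundles is governed by its kernel alone (Lemma~\ref{isog}). The
contribution of the kernel $\CA[k]$ of $[k]$ never has to be computed: it occurs
for the Poincar\'e bundle as well as for $\CL$, and we eliminate it between the
two relations. This gives the exponent $12$ directly, whatever the parity of $d$.
For (b) we write down a Weierstrass equation over a variety whose Picard group is
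$\mZ/12\mZ$.

Section 2 describes how the determinant of cohomology changes under tensor powers
and under isogenies. Section 3 contains the proofs of the theorem and of the
corollary.

\medskip
\noindent{\bf Notation and conventions.}
We may and do assume that $S$ is connected, and we write $g$ for the relative
dimension of $\CA$. Picard groups are written additively. For an abelian group
$\Gamma$ we put $\Gamma\inv n:=\Gamma\otimes\mZ\inv n$, so that an element of
$\Gamma$ vanishes in $\Gamma\inv n$ if and only if a power of $n$ kills it. Note
that $\frac{n-1}{2}\in\mZ\inv n$ for every $n\geq 1$. An isogeny is a finite,
flat and surjective homomorphism.

\section{Preliminaries}

Let $Y$ be a connected scheme, quasi-projective over a noetherian ring, and let
$K_0(Y)$ be the Grothendieck ring of vector bundles on $Y$. The additive maps
$\rk:K_0(Y)\to\mZ$ and $\det:K_0(Y)\to\Pic(Y)$ satisfy
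\begin{equation}\label{leibniz}
\det(xy)=\rk(x)\det(y)+\rk(y)\det(x).
\end{equation}
We use the splitting principle: pull-back to a flag bundle is injective on $K_0$
and on $\Pic$, so that any given class may be treated as an integral combination
of line bundles. The next lemma is well known.

\begin{lemma}\label{unit}
An element $x\in K_0(Y)$ of rank $r\geq1$ is invertible in $K_0(Y)\inv r$.
\end{lemma}

\begin{proof}
It suffices to show that $x-r$ is nilpotent. By the splitting principle, we need
only check that $[N]\equiv1$ modulo nilpotents for every line bundle $N$. If $N$
is generated by $s$ global sections, their Koszul complex is exact, and hence
$(1-[N]^{-1})^s=0$. Since $Y$ has an ample line bundle, any $N$ is of the form
$N_1\otimes N_2^{-1}$ with $N_1$ and $N_2$ globally generated.
\end{proof}

In the rest of this section, $f:X\to S$ is a projective abelian scheme of
relative dimension $h$ and $\CM$ is an arbitrary line bundle on $X$. We have
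$\Omega_{X/S}\simeq f^*W$, where $W$ is the restriction of $\Omega_{X/S}$ to the
zero-section, and we put $\om_X:=\det W\simeq f_*\omega_X$. Let
$f_!:K_0(X)\to K_0(S)$ be the $K_0(S)$-linear map induced by $Rf_*$, and define
$$
\chi(\CM):=\rk f_![\CM],\qquad \lambda(\CM):=\det f_![\CM],\qquad
\Delta(\CM):=2\lambda(\CM)+\chi(\CM)\,\om_X .
$$
The higher direct images of $\CL$ vanish (see \cite[Prop.~6.13]{MFK}). Thus
$\chi(\CL)=d$, and $\Delta(\CL)$ has the same meaning as in the introduction.

\subsection{The Adams--Riemann--Roch theorem}

Let $n\geq2$. The Adams operation $\psi^n$ is the functorial ring endomorphism of
$K_0$ with $\psi^n[N]=[N]^n$ for line bundles $N$. The Bott class $\theta^n$ of a
vector bundle is functorial, is multiplicative in exact sequences, and is given on
line bundles by $\theta^n(N)=1+[N]+\dots+[N]^{n-1}$. Its rank is a power of $n$,
so it becomes a unit when $n$ is inverted. The following theorem holds for any
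smooth projective morphism $f:X\to S$ (see \cite[V, Th.~7.6]{FL}).

\begin{theor}[Adams--Riemann--Roch]\label{ARR}
For all $x\in K_0(X)$ we have
$$
\psi^n(f_!x)=f_!\big(\theta^n(\Omega_{X/S})^{-1}\,\psi^n(x)\big)
\quad\text{in }K_0(S)\inv n .
$$
\end{theor}

Taking determinants, as is done in \cite[\S3.1]{MR}, we get the following.

\begin{lemma}\label{power}
In $\Pic(S)\inv n$ we have
$\lambda(\CM^{\otimes n})=n^h\lambda(\CM)+n^h\,\frac{n-1}{2}\,\Delta(\CM)$.
\end{lemma}

\begin{proof}
Since $\Omega_{X/S}\simeq f^*W$, Theorem~\ref{ARR} gives
$f_![\CM^{\otimes n}]=\theta^n(W)\cdot\psi^n(f_![\CM])$. By the splitting
principle and \eqref{leibniz}, the first factor has rank $n^h$ and determinant
$n^h\frac{n-1}{2}\,\om_X$, and the second has rank $\chi(\CM)$ and determinant
$n\lambda(\CM)$. Hence
$$
\lambda(\CM^{\otimes n})=n^{h+1}\lambda(\CM)+n^h\,\tfrac{n-1}{2}\,\chi(\CM)\,\om_X,
$$
which is the stated formula.
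\end{proof}

\subsection{Isogenies}

If $G$ is a finite flat $S$-scheme, we write $R_G$ for the direct image of
$\CO_G$ on $S$. It is a vector bundle.

\begin{lemma}\label{isog}
Let $\alpha:X\to X$ be an isogeny of degree $r$, with kernel $G$. Then
$$
\lambda(\alpha^*\CM)=r\lambda(\CM)+\chi(\CM)\det R_G
\quad\text{in }\Pic(S)\inv r .
$$
\end{lemma}

\begin{proof}
Let $E:=\alpha_*\CO_X$, a vector bundle of rank $r$. The map
$(x,u)\mapsto(x,x+u)$ is an isomorphism $X\times_SG\to X\times_{\alpha,X,\alpha}X$
compatible with the first projections. Therefore
$\alpha^*E\simeq f^*R_G=\alpha^*f^*R_G$. Applying $\alpha_*$ and the projection
formula, we find
$$
E\otimes E\simeq E\otimes f^*R_G .
$$
By Lemma~\ref{unit} we may cancel $[E]$, so that $[E]=f^*[R_G]$ in
$K_0(X)\inv r$. As $\alpha$ is finite and $f\circ\alpha=f$, it follows that
$$
f_![\alpha^*\CM]=f_![\alpha_*\alpha^*\CM]=f_![E\otimes\CM]=[R_G]\cdot f_![\CM]
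$$
in $K_0(S)\inv r$. Now apply \eqref{leibniz}.
\end{proof}

\begin{remark}
Lemma~\ref{isog} is a coarse counterpart of Polishchuk's formula
\cite[Th.~1.1]{Pol}, which also controls the torsion at the primes dividing $r$.
The isomorphism for $E\otimes E$ is a classical property of torsors, familiar from
Nori's work on finite vector bundles \cite{Nori}. The class of the direct image of
the structure sheaf is inverted in a similar way, for the Frobenius morphism, by
Pink and R\"ossler \cite{PR}.
\end{remark}

\section{The proof}

\subsection{The triviality of $\Delta(\CL)^{\otimes12}$}

Let $X$, $h$ and $\CM$ be as in section 2.

\begin{prop}\label{key}
Let $n\geq2$ and let $\alpha:X\to X$ be an isogeny of degree $n^h$, with kernel
$G$, such that $\alpha^*\CM\simeq\CM^{\otimes n}$. Then
$$
\tfrac{n-1}{2}\,\Delta(\CM)=\chi(\CM)\,n^{-h}\det R_G
\quad\text{in }\Pic(S)\inv n .
$$
\end{prop}

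\begin{proof}
Lemmas \ref{power} and \ref{isog} compute the same element of $\Pic(S)\inv n$.
\end{proof}

We now prove Theorem~\ref{main} (a). The abelian scheme $\CA$ is projective over
$S$, so it has a dual $\CA^\vee$, which is also projective. Let $\CP$ be the
normalised Poincar\'e bundle on $\CA\times_S\CA^\vee$, and let $k\geq2$. Recall
that $[k]$ is an isogeny of degree $k^{2g}$ and that
$$
[k]^*\CL\simeq\CL^{\otimes k^2},\qquad
([k]\times{\rm Id})^*\CP\simeq\CP^{\otimes k},\qquad
\chi(\CP)=(-1)^g .
$$
The first relation follows from the theorem of the cube, and the second from the
additivity of $\CP$ in each variable (see \cite[I, \S1]{FC} and
\cite[Ch.~6]{MFK} for this material). The third is computed on a geometric fibre
(see \cite[\S13]{Mum}).

The isogenies $[k]$ of $\CA$ and $[k]\times{\rm Id}$ of $\CA\times_S\CA^\vee$ both
have kernel $\CA[k]$. Put $\delta_k:=k^{-2g}\det R_{\CA[k]}$. We apply
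Proposition~\ref{key} to $\CL$, with $(n,h)=(k^2,g)$, and to $\CP$, with
$(n,h)=(k,2g)$. This gives
\begin{equation}\label{two}
\tfrac{k^2-1}{2}\,\Delta(\CL)=d\,\delta_k
\qquad\text{and}\qquad
\tfrac{k-1}{2}\,\Delta(\CP)=(-1)^g\,\delta_k
\end{equation}
in $\Pic(S)\inv k$. Set $c:=(-1)^gd\,\Delta(\CP)\in\Pic(S)$; this element does not
depend on $k$. Eliminating $\delta_k$, we obtain
\begin{equation}\label{elim}
\tfrac{k^2-1}{2}\,\Delta(\CL)=\tfrac{k-1}{2}\,c\quad\text{in }\Pic(S)\inv k .
\end{equation}
For $k=2,3,4,7$ we may multiply by the integer $6/(k-1)$, which yields
$$
3(k+1)\,\Delta(\CL)=3c\quad\text{in }\Pic(S)\inv k .
$$
The difference of the relations for $k=4$ and $k=2$ is $6\Delta(\CL)=0$ in
$\Pic(S)\inv2$. The difference of those for $k=7$ and $k=3$ is $12\Delta(\CL)=0$
in $\Pic(S)\inv{21}$. Thus $12\Delta(\CL)$ is killed both by a power of $2$ and by
a power of $21$, so it is zero in $\Pic(S)$. This proves (a). \qed

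\begin{proof}[Proof of Corollary~\ref{cor}]
The isogeny $(x,y)\mapsto(x+y,x-y)$ of $\CA\times_S\CA$ has kernel isomorphic to
$\CA[2]$. By the theorem of the cube, it pulls $\CM:=\CL\boxtimes\CL$ back to
$\CM^{\otimes2}$. The K\"unneth formula gives $\chi(\CM)=d^2$ and
$\Delta(\CM)=2d\,\Delta(\CL)$. Proposition~\ref{key} and \eqref{two} now show that
$d\,\Delta(\CL)=d^2\delta_2=\frac32\,d\,\Delta(\CL)$ in $\Pic(S)\inv2$. Hence
$d\,\Delta(\CL)$ is killed by a power of $2$. Together with (a), this gives both
assertions.
\end{proof}

\begin{remark}
Relative duality and the isomorphism
$([-1]\times{\rm Id})^*\CP\simeq\CP^{-1}$ imply that $\Delta(\CP)=0$. Granting
this, the values $k=2,3$ in \eqref{elim} suffice; the values $4$ and $7$ serve
only to avoid duality. Applying a Riemann--Roch theorem to $\CP$ is a standard
device in the Fourier theory of abelian schemes (see for instance \cite{Moo}).
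Isogenies of powers of $\CA$, as in the proof of the corollary, were already used
to bound the order of $\Delta(\CL)$ in \cite{FC} and \cite[\S2]{Pol}.
\end{remark}

\subsection{Sharpness}

We turn to Theorem~\ref{main} (b). Let $t_0,\dots,t_3$ be the coordinates on
$\mP^3_\mC$ and consider the forms
$$
a:=t_0^3t_1,\qquad b:=t_2^5t_3,\qquad
D:=4a^3+27b^2=4t_0^9t_1^3+27t_2^{10}t_3^2,
$$
of degrees $4$, $6$ and $12$. As a quadratic polynomial in $t_3$, the form $D$ has
coprime coefficients, and it has no root in $\mC(t_0,t_1,t_2)$ because the
exponent of $t_0$ is odd. So $D$ is irreducible. Let
$S:=\mP^3_\mC\setminus\{D=0\}$. By the excision sequence for divisor class groups
(see \cite[II, Prop.~6.5]{Har}), $\Pic(S)$ is cyclic of order $12$, generated by
$H:=\CO(1)|_S$.

Over the open subset $\{t_i\neq0\}$ of $S$, the Weierstrass equation
$$
y_i^2=x_i^3+(a/t_i^4)\,x_i+b/t_i^6
$$
has invertible discriminant. The corresponding projective cubics glue, by means of
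$x_i=(t_i/t_j)^{-2}x_j$ and $y_i=(t_i/t_j)^{-3}y_j$, to an elliptic curve
$p:\CE\to S$. Let $Z\subset\CE$ be its zero-section. Over $\{t_i\ne0\}$, the
differential $dx_i/y_i$ is a basis of $\om_\CE$ and $1,x_i,y_i$ is a basis of
$p_*\CO(3Z)$. Since $dx_i/y_i$, $x_i$ and $y_i$ transform like $t_i$, $t_i^{-2}$
and $t_i^{-3}$ respectively, we have
$$
\om_\CE\simeq H,\qquad
p_*\CO(3Z)\simeq\CO_S\oplus H^{\otimes(-2)}\oplus H^{\otimes(-3)} .
$$
The restriction of $\CO(Z)$ to $Z$ is the normal bundle $\om_\CE^{-1}$. Hence the
symmetric and relatively ample line bundle
$\CL_1:=\CO(3Z)\otimes p^*H^{\otimes3}$ is rigidified. Its direct image
$H^{\otimes3}\oplus H\oplus\CO_S$ has rank $3$ and determinant $4H$. Therefore
$$
\Delta(\CL_1)=2\cdot4H+3H=11H,
$$
which has order $12$.

For any $g\geq1$, choose an elliptic curve $C$ over $\mC$, with origin $o$, and
put
$$
\CA:=\CE\times_\mC C^{g-1},\qquad
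\CL:=\CL_1\boxtimes\CO_C(o)^{\boxtimes(g-1)} .
$$
Then $\CL$ is symmetric, rigidified and relatively ample. As $h^0(C,\CO_C(o))=1$
and $\omega_C$ is trivial, we have $\pi_*\CL\simeq p_*\CL_1$ and
$\om_\CA\simeq\om_\CE$. So $\Delta(\CL)=\Delta(\CL_1)$ has order $12$, which
proves (b). \qed

\begin{remark}
The use of $\CO(3Z)$ and of a constant factor $C^{g-1}$ comes from \cite{MR}, and
the relation $\Delta(\CL_1)=11\,\om_\CE$ is a case of \cite[Prop.~5.1]{Pol}. The
base $S$ is modelled on the description by Weierstrass equations of the moduli
stack of elliptic curves, whose Picard group was computed by Mumford (see
\cite{Mum2} and \cite{FO}).
\end{remark}

\end{document}
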